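\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{T}{Theorem}[section]
\newtheorem{Prop}[T]{Proposition}
\newtheorem{Le}[T]{Lemma}
\newtheorem{Co}[T]{Corollary}
\theoremstyle{definition}
\newtheorem{D}[T]{Definition}
\newtheorem{N}[T]{Notation}
\newtheorem{C}[T]{Assumption}
\newtheorem{Rem}[T]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the overdamped limit for generalized\\
stochastic Hamiltonian systems with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grothaus and Nonnenmacher proved that the positions of a generalized stochastic Hamiltonian system converge in law to a distorted Brownian motion in the overdamped regime, even for potentials of Lennard--Jones type. We give a short probabilistic proof of their theorem, existence of weak solutions included. A single compactness lemma is applied twice, first to remove a mollification of the Gibbs density and then to pass to the overdamped limit. The velocity is controlled by one application of It\^o's formula. The argument also removes most of the original hypotheses.
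\end{abstract}

\section{Introduction}

Particles subject to a potential $\Phi_1$, to friction and to thermal noise are modelled by the Langevin equation. With friction $1/\eps$, unit temperature and time accelerated by the factor $1/\eps$, it reads
\begin{equation}\label{Langevin}
dX^\eps_t=\frac1\eps V^\eps_t\,dt,\qquad
dV^\eps_t=-\frac1\eps\nabla\Phi_1(X^\eps_t)\,dt-\frac1{\eps^2}V^\eps_t\,dt+\frac{\sqrt2}{\eps}\,dB_t,
\end{equation}
where $B$ is a Brownian motion in $\R^d$. As $\eps\to0$ one expects the positions to approach the \emph{distorted Brownian motion}, which solves the overdamped Langevin equation
\begin{equation}\label{OD}
dX_t=-\nabla\Phi_1(X_t)\,dt+\sqrt2\,dB_t .
\end{equation}
Replacing the kinetic energy $|v|^2/2$ in \eqref{Langevin} by a function $\Phi_2$ gives the scaled \emph{generalized stochastic Hamiltonian system}
\begin{equation}\label{gsHs}
\begin{aligned}
dX^\eps_t&=\frac1\eps\nabla\Phi_2(V^\eps_t)\,dt,\\
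dV^\eps_t&=-\frac1\eps\nabla\Phi_1(X^\eps_t)\,dt-\frac1{\eps^2}\nabla\Phi_2(V^\eps_t)\,dt+\frac{\sqrt2}{\eps}\,dB_t .
\end{aligned}
\end{equation}
The main theorem of Grothaus and Nonnenmacher \cite[Theorem 7.1]{GN} says that \eqref{gsHs} has weak solutions whose positions converge in law to a solution of \eqref{OD}. The potential $\Phi_1$ may be singular, and the initial distributions have $L^2$-bounded densities with respect to the Gibbs measure. Their proof extends the essential m-dissipativity results of \cite{CG}, associates a right process with the resulting semigroup, shows convergence of semigroups on varying Hilbert spaces, and obtains tightness from a forward--backward martingale decomposition.

We prove the theorem without any of these steps. Adding $\eps$ times the second line of \eqref{gsHs} to the first gives
\begin{equation}\label{key}
X^\eps_t-X^\eps_0+\int_0^t\nabla\Phi_1(X^\eps_s)\,ds-\sqrt2\,B_t=\eps V^\eps_0-\eps V^\eps_t .
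\end{equation}
So $X^\eps$ solves \eqref{OD} up to an error of size $\eps V^\eps$. In equilibrium $X^\eps_t$ has the density $e^{-\Phi_1}$ for all $t$ and $\eps$. Replacing $\nabla\Phi_1$ in \eqref{key} by a bounded continuous field therefore costs only the distance of the two fields in $L^1(e^{-\Phi_1}dx)$, uniformly in $\eps$. This is all we need to know about the singularities. Other initial distributions are reached by carrying their density through the limit as one additional random variable.

Section \ref{S2} contains the assumptions and the compactness lemma. Weak solutions are constructed in Section \ref{S3}, and the limit process is described in Section \ref{S4}. Section \ref{S5} shows that the right-hand side of \eqref{key} tends to zero, and Section \ref{S6} concludes. The results are the following.
\begin{itemize}
\item The system \eqref{gsHs} has a weak solution in equilibrium whenever $e^{-\Phi_1}$ and $e^{-\Phi_2}$ are probability densities in $W^{1,1}(\R^d)$, see Corollary \ref{exist}.
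\item The overdamped limit holds if in addition $|\nabla\Phi_1|^2e^{-\Phi_1}$ and $|v||\nabla\Phi_2|e^{-\Phi_2}$ are integrable and the initial densities are uniformly integrable, see Theorem \ref{main}.
\item This contains the theorem of \cite{GN}, with the same limit law, see Corollary \ref{GNthm}. The hypotheses of \cite{GN} on essential self-adjointness, moments, and the symmetry and second derivatives of $\Phi_2$ are not needed for the convergence.
\end{itemize}

The tools are known, and our contribution is to show that they suffice. The identity \eqref{key} goes back at least to Nelson \cite[Chapter 10]{Nel}. It also underlies the test functions $f(x+v)$ of \cite{GN}. Lemma \ref{compact} and Theorem \ref{equil} adapt the mollification and compactness proof of the Ambrosio--Figalli--Trevisan superposition principle \cite{Fig,Tre}, including the choice of kernel. Theorem \ref{equil} is a special case of that principle, and we prove it in full. Reweighting an equilibrium solution is used in \cite{GN} and \cite{Bla}.

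Other proofs of the overdamped limit need more regularity. Rousset, Xu and Zitt \cite{RXZ} treat \eqref{Langevin} on the torus with a continuous force by perturbed test functions. Herzog, Hottovy and Volpe \cite{HHV} allow forces which are regular on an open set and blow up at its boundary, again for quadratic kinetic energy. Blassel \cite{Bla} obtains rates for general kinetic energies and position-dependent friction, for smooth potentials with Lipschitz gradients. For fixed $\eps$ and potentials that are locally Lipschitz where they are finite, Chen, Grothaus and Pfohl \cite{CGP} construct unique weak solutions up to a lifetime by Girsanov transforms. Like \cite{GN}, we need absolutely continuous initial distributions and obtain no rate. The operator-theoretic results of \cite{GN} are neither used nor reproved.

\section{Potentials and compactness of approximate solutions}\label{S2}

\begin{N}
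Let $\Phi_1,\Phi_2:\R^d\to\R\cup\{\infty\}$ be Borel functions such that $\rho_i=e^{-\Phi_i}$ is integrable and not a.e.\ zero. After adding constants, $\mu_i=\rho_i\,dx$ is a probability measure. We put $\mu=\mu_1\otimes\mu_2$. If $\rho_i\in W^{1,1}(\R^d)$, we set $\nabla\Phi_i=-\nabla\rho_i/\rho_i$ on $\{\rho_i>0\}$ and $\nabla\Phi_i=0$ elsewhere. The gradient of a Sobolev function vanishes a.e.\ on its zero set, so $\rho_i\nabla\Phi_i=-\nabla\rho_i$ a.e. Path spaces carry the topology of locally uniform convergence.
\end{N}

\begin{C}\label{A}\mbox{}
\begin{itemize}
\item[(A1)] $\rho_1\in W^{1,1}(\R^d)$ and $\int|\nabla\Phi_1|^2\,d\mu_1<\infty$.
\item[(A2)] $\rho_2\in W^{1,1}(\R^d)$ and $\int|v|\,|\nabla\Phi_2(v)|\,d\mu_2(v)<\infty$.
\end{itemize}
\end{C}

\begin{Rem}\label{compare}
The hypotheses of \cite{GN} imply (A1) and (A2). Indeed, they include the following.
\begin{itemize}
\item $\Phi_1$ is bounded below and weakly differentiable on $\{\Phi_1<\infty\}$, $\rho_1$ is continuous and integrable, and $|\nabla\Phi_1|\in L^2(\mu_1)$.
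\item $\Phi_2$ is bounded below and weakly differentiable on $\R^d$, $\rho_2$ is integrable, and both $|v|$ and $|\nabla\Phi_2|$ belong to $L^2(\mu_2)$.
\end{itemize}
The chain rule and the Cauchy--Schwarz inequality give (A2). They also show that $\rho_1$ has the integrable weak gradient $-\rho_1\nabla\Phi_1$ on the open set $\{\rho_1>0\}$. For $\delta>0$ the function $(\rho_1-\delta)^+$ vanishes near every zero of $\rho_1$. Hence it lies in $W^{1,1}(\R^d)$, with gradient $-1_{\{\rho_1>\delta\}}\rho_1\nabla\Phi_1$. Letting $\delta\to0$ gives (A1).
\end{Rem}

Both \eqref{OD} and \eqref{gsHs} have the form
\begin{equation}\label{SDE}
dZ_t=b(Z_t)\,dt+\sigma\,dB_t
\end{equation}
with a Borel map $b:\R^m\to\R^m$ and a constant matrix $\sigma\in\R^{m\times d}$.

\begin{D}
A \emph{pair} $(Z,B)$ consists of a continuous adapted process $Z$ in $\R^m$ and an $(\F_t)$-Brownian motion $B$ in $\R^d$ on a filtered probability space $(\Omega,\F,(\F_t),\PP)$. It is a \emph{weak solution} of \eqref{SDE} if a.s.\ $s\mapsto b(Z_s)$ is locally integrable and \eqref{SDE} holds in integrated form. It has \emph{marginal density} $\rho$ if $Z_t$ has the law $\rho\,dz$ for every $t\ge0$. A weak solution with marginal density $\rho$ is called an \emph{equilibrium solution}. For \eqref{OD} we always take $\rho=\rho_1$, and for \eqref{gsHs} we take $\rho(x,v)=\rho_1(x)\rho_2(v)$.
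\end{D}

\begin{Rem}\label{weight}
Let $H\ge0$ be $\F_0$-measurable with $\E H=1$. A weak solution under $\PP$ is also a weak solution under the probability measure $H\PP$. Indeed, null sets remain null, and $B_{s+\cdot}-B_s$ remains a Brownian motion independent of $\F_s$, because it is independent of $\F_s$ under $\PP$ and $H$ is $\F_s$-measurable.
\end{Rem}

Let $(Z,B)$ have marginal density $\rho$, and let $\rho b\in L^1=L^1(\R^m,dz)$. By Fubini's theorem $\E\int_0^T|b(Z_s)|\,ds=T\|\rho b\|_{L^1}<\infty$. So we can define the \emph{defect}
\[
D^T_b(Z,B)=\E\Big[1\wedge\sup_{t\le T}\Big|Z_t-Z_0-\int_0^tb(Z_s)\,ds-\sigma B_t\Big|\Big].
\]
It vanishes for all $T$ exactly when $(Z,B)$ solves \eqref{SDE}. For a second field $c$ with $\rho c\in L^1$, the same computation gives
\begin{equation}\label{swap}
\big|D^T_b(Z,B)-D^T_c(Z,B)\big|\le T\|\rho b-\rho c\|_{L^1}.
\end{equation}

\begin{Le}\label{compact}
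Let $\rho^n,\rho$ be probability densities and $b^n,b$ Borel vector fields with
\[
\rho^n\to\rho\quad\text{and}\quad\rho^nb^n\to\rho b\quad\text{in }L^1 .
\]
Let $(Z^n,B^n)$ be pairs with marginal densities $\rho^n$ such that $D^T_{b^n}(Z^n,B^n)\to0$ for every $T$. On the space of the $n$-th pair let $H^n\ge0$ be $\F_0$-measurable with mean one. Then a subsequence of $(Z^n,B^n,H^n)$ converges in law to a triple $(Z,B,H)$, where $(Z,B)$ is a weak solution of \eqref{SDE} with marginal density $\rho$, and $H$ is $\F_0$-measurable.
\end{Le}

\begin{proof}
Fix $T$. For a bounded continuous field $c$, \eqref{swap} yields
\begin{equation}\label{limsup}
\limsup_{n\to\infty}D^T_c(Z^n,B^n)\le\lim_{n\to\infty}T\|\rho^nb^n-\rho^nc\|_{L^1}=T\|\rho b-\rho c\|_{L^1}.
\end{equation}
The right-hand side can be made arbitrarily small, since such fields are dense in $L^1(\rho\,dz)$.

Given $\eta\in(0,1)$, choose $c$ so that it is less than $\eta^2$. By Markov's inequality, for all large $n$ we have with probability at least $1-\eta$
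\[
|Z^n_t-Z^n_s|\le2\eta+\|c\|_\infty|t-s|+|\sigma(B^n_t-B^n_s)|\qquad\text{for all }s,t\le T.
\]
The laws of $Z^n_0$ converge, so $(Z^n)$ is tight by the modulus of continuity criterion \cite[Theorem 7.3]{Bil}. The sequences $(B^n)$ and $(H^n)$ are clearly tight. Let $(Z,B,H)$ be a limit in law along a subsequence, and put $\F_t=\sigma(H,Z_s,B_s:s\le t)$.

The process $B^n_{s+\cdot}-B^n_s$ is a Brownian motion independent of $(H^n,Z^n_{\cdot\wedge s},B^n_{\cdot\wedge s})$, and independence is preserved under convergence in law. Hence $(Z,B)$ is a pair, and its marginal density is $\rho$. For bounded continuous $c$, the defect $D^T_c$ is the expectation of a bounded continuous function of the paths. Thus \eqref{limsup} gives $D^T_c(Z,B)\le T\|\rho b-\rho c\|_{L^1}$, and \eqref{swap} gives $D^T_b(Z,B)\le2T\|\rho b-\rho c\|_{L^1}$. As $c$ is arbitrary, $D^T_b(Z,B)=0$.
\end{proof}

\section{Existence of equilibrium solutions}\label{S3}

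Let $k(z)=C\exp(-\sqrt{1+|z|^2})$ on $\R^m$, normalized to have integral one, and let $k_n(z)=n^mk(nz)$. Every derivative of $k_n$ is bounded by a constant multiple of $k_n$.

\begin{T}\label{equil}
Let $\rho\in W^{1,1}(\R^m)$ be a probability density, and let $A\in\R^{m\times m}$ satisfy $A+A^\top=\sigma\sigma^\top$. Put $b=A\nabla\rho/\rho$ on $\{\rho>0\}$ and $b=0$ elsewhere. Then \eqref{SDE} has a weak solution with marginal density $\rho$.
\end{T}

\begin{proof}
The density $\rho^n=\rho*k_n$ is smooth and positive, and each of its derivatives is bounded by a constant multiple of $\rho^n$. So $b^n=A\nabla\rho^n/\rho^n$ is bounded together with all its derivatives. Let $Z^n$ be the strong solution of $dZ^n_t=b^n(Z^n_t)\,dt+\sigma\,dB_t$ with initial law $\rho^n\,dz$.

We check that $Z^n$ has marginal density $\rho^n$. Let $f\in C_c^\infty(\R^m)$, and let $u(t,z)$ be the expectation of $f$ at time $t$ for the solution started at $z$. For such coefficients it is classical \cite[Chapter 5, Sections 5 and 6]{Fri} that $u$ is of class $C^{1,2}$, that $u$, $\nabla u$, $\nabla^2u$ are bounded on bounded time intervals, and that $u$ solves the backward equation
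\[
\partial_tu=\tfrac12\operatorname{tr}(\sigma\sigma^\top\nabla^2u)+b^n\cdot\nabla u=\frac1{\rho^n}\operatorname{div}\big(\rho^nA^\top\nabla u\big).
\]
The field $\rho^nA^\top\nabla u(t,\cdot)$ lies in $W^{1,1}$, so its divergence has integral zero. Hence $\E f(Z^n_t)=\int u(t,z)\rho^n(z)\,dz$ is constant in $t$, as claimed.

Finally, $\rho^n\to\rho$ in $W^{1,1}$. So $\rho^nb^n=A\nabla\rho^n\to A\nabla\rho=\rho b$ in $L^1$, and Lemma \ref{compact} applies with $H^n=1$.
\end{proof}

\begin{Co}\label{exist}
If $\rho_1,\rho_2\in W^{1,1}(\R^d)$, then \eqref{gsHs} has an equilibrium solution for every $\eps>0$. If $\rho_1\in W^{1,1}(\R^d)$, then \eqref{OD} has an equilibrium solution.
\end{Co}

\begin{proof}
For \eqref{gsHs} apply Theorem \ref{equil} with $\rho(x,v)=\rho_1(x)\rho_2(v)$ and
\[
A=\begin{pmatrix}0&-\eps^{-1}I\\ \eps^{-1}I&\eps^{-2}I\end{pmatrix},\qquad
\sigma=\frac{\sqrt2}{\eps}\begin{pmatrix}0\\ I\end{pmatrix}.
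\]
For \eqref{OD} take $\rho=\rho_1$, $A=I$ and $\sigma=\sqrt2\,I$.
\end{proof}

The solutions constructed in \cite{GN} never reach a singularity of $\Phi_1$. The next proposition shows that the same holds here. It is not used in the proof of convergence.

\begin{Prop}\label{avoid}
Let $\rho_1,\rho_2\in W^{1,1}(\R^d)$, and let $\rho_1$ be bounded and continuous. Then every equilibrium solution of \eqref{gsHs} a.s.\ satisfies $\Phi_1(X^\eps_t)<\infty$ for all $t\ge0$.
\end{Prop}

\begin{proof}
Let $K=T\eps^{-1}\|\nabla\rho_2\|_{L^1}$. For $g\in C^1(\R^d)$, the first line of \eqref{gsHs} gives
\[
\E\sup_{t\le T}|g(X^\eps_t)-g(X^\eps_0)|\le\frac1\eps\,\E\int_0^T|\nabla g(X^\eps_s)|\,|\nabla\Phi_2(V^\eps_s)|\,ds=K\int|\nabla g|\,\rho_1\,dx .
\]
Take $g=\log(\delta+\rho_1*k_n)$ with $\delta>0$. As $n\to\infty$ we have $\nabla\rho_1*k_n\to\nabla\rho_1$ in $L^1$, while $\rho_1/(\delta+\rho_1*k_n)$ converges boundedly and pointwise to $\rho_1/(\delta+\rho_1)\le1$. So the right-hand side has a limit which is at most $K\|\nabla\rho_1\|_{L^1}$. Since $\Phi_1(X^\eps_0)<\infty$ a.s., Fatou's lemma for $n\to\infty$ and then for $\delta\to0$ yields
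\[
\E\sup_{t\le T}|\Phi_1(X^\eps_t)-\Phi_1(X^\eps_0)|\le K\|\nabla\rho_1\|_{L^1}<\infty.\qedhere
\]
\end{proof}

\section{Limit process and limit semigroup}\label{S4}

We use the following standard consequence of Girsanov's theorem \cite[Proposition 5.3.10]{KS}. Let $b:\R^d\to\R^d$ be Borel. Two weak solutions of $dX_t=b(X_t)\,dt+\sqrt2\,dB_t$ with the same initial law have the same law if both have \emph{finite energy}, that is, if $\int_0^T|b(X_s)|^2\,ds<\infty$ a.s.\ for every $T$.

\begin{Prop}\label{limit}
Assume \textup{(A1)}, and let $h$ be a probability density with respect to $\mu_1$. Then \eqref{OD} has a weak solution of finite energy with initial law $h\mu_1$, and its law $P_{h\mu_1}$ on $C([0,\infty),\R^d)$ is unique. Moreover, let $(X,B)$ be any equilibrium solution of \eqref{OD}, and let $H\ge0$ be $\F_0$-measurable such that $X_0$ has the law $h\mu_1$ under $H\PP$. Then $X$ has the law $P_{h\mu_1}$ under $H\PP$.
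\end{Prop}

\begin{proof}
An equilibrium solution satisfies $\E\int_0^T|\nabla\Phi_1(X_s)|^2\,ds=T\int|\nabla\Phi_1|^2\,d\mu_1<\infty$. By Remark \ref{weight} it is therefore a weak solution of finite energy under $H\PP$. Corollary \ref{exist} and the choice $H=h(X_0)$ give existence. The other assertions follow from the uniqueness result just quoted.
\end{proof}

In \cite{GN} the limit is specified by a semigroup, under the following hypothesis, which is called $(\Phi_15)$ there. We need it only to check that the two descriptions agree.

\begin{C}\mbox{}
\begin{itemize}
\item[(A3)] The set $\{\Phi_1<\infty\}$ is open, and the operator $\Delta-\nabla\Phi_1\cdot\nabla$ on $C_c^\infty(\{\Phi_1<\infty\})$ has a closure $(L,D(L))$ which generates a strongly continuous contraction semigroup $(T_t)_{t\ge0}$ on $L^2(\mu_1)$.
\end{itemize}
\end{C}

\begin{Prop}\label{semigroup}
Assume \textup{(A1)} and \textup{(A3)}. For bounded Borel functions $f_1,\dots,f_j$ and times $0\le t_1<\dots<t_j$,
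\begin{equation}\label{fdd}
\int\prod_{i=1}^jf_i(\omega_{t_i})\,dP_{h\mu_1}(\omega)=\int h\;T_{t_1}\big(f_1T_{t_2-t_1}(f_2\cdots T_{t_j-t_{j-1}}f_j)\big)\,d\mu_1 .
\end{equation}
\end{Prop}

\begin{proof}
We use the usual duality argument, compare \cite[Section 4.4]{EK}. Let $(X,B)$ be an equilibrium solution of \eqref{OD}. Fix $s\ge0$ and a bounded $\F_s$-measurable $G$, and put $\ell_r(f)=\E[Gf(X_{s+r})]$. Then $|\ell_r(f)|\le\|G\|_\infty\|f\|_{L^2(\mu_1)}$. Consequently $r\mapsto\ell_r(f)$, which is continuous for bounded continuous $f$, is continuous for all $f\in L^2(\mu_1)$. It\^o's formula gives
\[
\ell_r(f)=\ell_0(f)+\int_0^r\ell_q(Lf)\,dq
\]
for $f\in C_c^\infty(\{\Phi_1<\infty\})$, and by closure for all $f\in D(L)$. For such $f$ the function $r\mapsto\ell_r(T_{t-r}f)$ thus has derivative zero on $[0,t]$. So $\ell_t(f)=\ell_0(T_tf)$, and by density
\[
\E[f(X_{s+t})\mid\F_s]=(T_tf)(X_s)\qquad\text{for all }f\in L^2(\mu_1).
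\]
For $H$ as in Proposition \ref{limit}, successive conditioning shows that $\E[H\prod_if_i(X_{t_i})]$ equals the right-hand side of \eqref{fdd}.
\end{proof}

The last sentence of this proof already determines the law of $X$ under $H\PP$. So under (A3), and in particular for the theorem of \cite{GN}, one may define $P_{h\mu_1}$ by \eqref{fdd} and dispense with Girsanov's theorem.

\section{Decay of the scaled velocity}\label{S5}

\begin{Le}\label{velocity}
Assume \textup{(A1)} and \textup{(A2)}. For each $\eps>0$ take an equilibrium solution of \eqref{gsHs}, with underlying measure $\PP_\eps$. Then for all $T,\eta>0$
\[
\lim_{\eps\to0}\PP_\eps\Big(\sup_{t\le T}|\eps V^\eps_t|\ge\eta\Big)=0 .
\]
\end{Le}

\begin{proof}
Choose a smooth $\varphi:\R^d\to[0,1]$ with $\varphi(w)=0$ for $|w|\le\eta/2$ and $\varphi(w)=1$ for $|w|\ge\eta$. By It\^o's formula, $\varphi(\eps V^\eps_t)-\int_0^tG_\eps(X^\eps_s,V^\eps_s)\,ds$ is a martingale, where
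\[
G_\eps(x,v)=(\Delta\varphi)(\eps v)-(\nabla\varphi)(\eps v)\cdot\big(\nabla\Phi_1(x)+\eps^{-1}\nabla\Phi_2(v)\big).
\]
Both $\varphi(\eps v)$ and $G_\eps$ vanish unless $|\eps v|\ge\eta/2$, and in that case $\eps^{-1}\le2|v|/\eta$. Let $\tau=\inf\{t\ge0:|\eps V^\eps_t|\ge\eta\}$. Optional stopping and the fact that $(X^\eps_s,V^\eps_s)$ has the law $\mu$ give
\begin{align*}
\PP_\eps(\tau\le T)\le\E_\eps\,\varphi(\eps V^\eps_{\tau\wedge T})
&\le\int\big(\varphi(\eps v)+T|G_\eps(x,v)|\big)\,d\mu\\
&\le C\int_{\{|v|\ge\eta/(2\eps)\}}\big(1+|\nabla\Phi_1(x)|+|v||\nabla\Phi_2(v)|\big)\,d\mu,
\end{align*}
with $C$ independent of $\eps$. The last integrand is $\mu$-integrable, so the integral tends to zero.
\end{proof}

\section{Overdamped limit of the positions}\label{S6}

\begin{T}\label{main}
Assume \textup{(A1)} and \textup{(A2)}. Let $h_\eps$, $\eps>0$, be probability densities with respect to $\mu$ which are uniformly integrable, for instance bounded in $L^2(\mu)$. Suppose that the position marginals of $h_\eps\mu$ converge weakly to $h\mu_1$ as $\eps\to0$, where $h$ is a probability density with respect to $\mu_1$.

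For each $\eps$ let $((X^\eps,V^\eps),B^\eps)$ be any equilibrium solution of \eqref{gsHs}, as provided by Corollary \ref{exist}, with underlying measure $\PP_\eps$. Under $\mathbb Q_\eps=h_\eps(X^\eps_0,V^\eps_0)\PP_\eps$ it is a weak solution of \eqref{gsHs} with initial distribution $h_\eps\mu$. As $\eps\to0$, the laws of $X^\eps$ under $\mathbb Q_\eps$ converge weakly to $P_{h\mu_1}$ on $C([0,\infty),\R^d)$.
\end{T}

\begin{proof}
The first assertion follows from Remark \ref{weight}. Under $\PP_\eps$ the pair $(X^\eps,B^\eps)$ has marginal density $\rho_1$. By \eqref{key} and Lemma \ref{velocity}, its defect for the equation \eqref{OD} satisfies
\[
D^T_{-\nabla\Phi_1}(X^\eps,B^\eps)\le\E_\eps\Big[1\wedge2\sup_{t\le T}|\eps V^\eps_t|\Big]\longrightarrow0 .
\]
Put $H^\eps=h_\eps(X^\eps_0,V^\eps_0)$, and take any sequence $\eps_n\to0$. We apply Lemma \ref{compact} with $\rho^n=\rho=\rho_1$ and $b^n=b=-\nabla\Phi_1$. Along a subsequence, $(X^\eps,B^\eps,H^\eps)$ converges in law to $(X,B,H)$, where $(X,B)$ is an equilibrium solution of \eqref{OD} and $H\ge0$ is $\F_0$-measurable.

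The law of $H^\eps$ under $\PP_\eps$ is the law of $h_\eps$ under $\mu$, so the $H^\eps$ are uniformly integrable. Hence, along the subsequence,
\[
\int F(X^\eps)\,d\mathbb Q_\eps=\E_\eps[H^\eps F(X^\eps)]\longrightarrow\E[HF(X)]
\]
for every bounded continuous $F$ on $C([0,\infty),\R^d)$. Choosing $F$ to depend only on the starting point shows that $X_0$ has the law $h\mu_1$ under $H\PP$. By Proposition \ref{limit}, $\E[HF(X)]=\int F\,dP_{h\mu_1}$. This limit does not depend on the subsequence, which proves the theorem.
\end{proof}

\begin{Co}[{\cite[Theorem 7.1]{GN}}]\label{GNthm}
Let the potentials have the properties listed in Remark \ref{compare} and satisfy \textup{(A3)}. Let $h_\eps$ and $h$ be probability densities with respect to $\mu$ and $\mu_1$ such that $\sup_\eps\|h_\eps\|_{L^2(\mu)}<\infty$ and the position marginals of $h_\eps\mu$ converge weakly to $h\mu_1$. Then \eqref{gsHs} has weak solutions with initial distributions $h_\eps\mu$ and paths in $\{\Phi_1<\infty\}\times\R^d$. The laws of their positions converge weakly on $C([0,\infty),\R^d)$ to the law which starts from $h\mu_1$ and is associated with $(T_t)_{t\ge0}$ by \eqref{fdd}.
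\end{Co}

\begin{proof}
Combine Remark \ref{compare}, Theorem \ref{main} and Propositions \ref{avoid} and \ref{semigroup}.
\end{proof}

\begin{Rem}
(i) Formula \eqref{fdd} is the property that specifies the limit in \cite[Corollary 4.4]{GN}. The solutions of \eqref{gsHs} used there are also reweighted equilibrium solutions, so Theorem \ref{main} applies to them as well.

(ii) The printed statement of \cite[Theorem 7.1]{GN} lists local Lipschitz continuity of $\Phi_1$ among its hypotheses. This would exclude the singular potentials which that paper treats, and we have not assumed it.

(iii) The printed statement also requires $h_\eps\mu\to h\mu_1\otimes\delta_0$ weakly. Read literally, this is incompatible with the $L^2$ bound, because $(h_\eps\mu)(|v|<r)\le\|h_\eps\|_{L^2(\mu)}\,\mu_2(|v|<r)^{1/2}$ for all $r>0$. What the proof in \cite{GN} needs is that the law of $(X^\eps_0,\eps V^\eps_0)$ has this limit. Either condition implies convergence of the position marginals, which is all we have assumed.
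\end{Rem}

\begin{thebibliography}{99}

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{Bla} N.~Blassel, Overdamped limits for Langevin dynamics with position-dependent coefficients via $L^2$-hypocoercivity, arXiv:2602.16924, 2026.

\bibitem{CGP} Z.-Q.~Chen, M.~Grothaus and O.~Pfohl, Hypocoercivity for Hamiltonian diffusions with singular drift, arXiv:2607.02777, 2026.

\bibitem{CG} F.~Conrad and M.~Grothaus, Construction, ergodicity and rate of convergence of $N$-particle Langevin dynamics with singular potentials, \emph{J. Evol. Equ.} 10 (2010), 623--662.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Fig} A.~Figalli, Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients, \emph{J. Funct. Anal.} 254 (2008), 109--153.

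\bibitem{Fri} A.~Friedman, \emph{Stochastic Differential Equations and Applications}, Vol.~1, Academic Press, 1975.

\bibitem{GN} M.~Grothaus and A.~Nonnenmacher, Overdamped limit of generalized stochastic Hamiltonian systems for singular interaction potentials, arXiv:1809.06788, 2018. Numbering and statements refer to this preprint.

\bibitem{HHV} D.~P.~Herzog, S.~Hottovy and G.~Volpe, The small-mass limit for Langevin dynamics with unbounded coefficients and positive friction, \emph{J. Stat. Phys.} 163 (2016), 659--673.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{Nel} E.~Nelson, \emph{Dynamical Theories of Brownian Motion}, Princeton University Press, 1967.

\bibitem{RXZ} M.~Rousset, Y.~Xu and P.-A.~Zitt, A weak overdamped limit theorem for Langevin processes, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 17 (2020), 1--21.

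\bibitem{Tre} D.~Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, \emph{Electron. J. Probab.} 21 (2016), 41 pp.

\end{thebibliography}
\end{document}
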